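\documentclass[12pt]{report}
\usepackage{amsmath,amssymb}

\title{Existence of $G_2$-instantons \\ on flat seven-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\pfend}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathcal E}
\newcommand{\oo}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We ask which cohomology classes on a flat seven-dimensional torus are second Chern classes of $G_2$-instantons. Chern--Weil theory confines such classes to a closed convex cone of dimension 28. We prove the converse, up to multiples, on an open dense subcone and for all flat tori at once. The instantons obtained have holonomy $SU(n)$ and are not assembled from solutions in lower dimensions.

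Chapter 1 describes the problem and states the results. Chapter 2 computes the zero modes of the Dirac operator coupled to a connection of constant curvature. In chapters 3 and 4 we twist such connections by flat line bundles so that the zero modes form a prescribed graph, and we reduce the instanton equation to the equilibrium of a framework built on that graph. An arithmetic argument in chapter 5 carries the solutions to arbitrary lattices.
\end{abstract}

\chapter{Overview and statement of the results}

The anti-self-duality equation has an analogue on seven-manifolds with a $G_2$-structure \cite{CDFN}, \cite{RC}. Its solutions, the {\em $G_2$-instantons}, are central to the programme of Donaldson \& Thomas \cite{DT} and Donaldson \& Segal \cite{DS}. In contrast with K\"ahler geometry, there is no general existence theorem. On compact manifolds with holonomy $G_2$, solutions have been found by gluing, starting with the work of Walpuski \cite{W} and S\'a Earp \& Walpuski \cite{SW}.

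Even on a flat torus it is an open problem to say which characteristic classes are carried by instantons. The examples known to us are the following:
\begin{itemize}
\item Connections of constant curvature, like those of 't Hooft \cite{tH} in dimension four.
\item Pull-backs of anti-self-dual connections on a four-torus. S\'a Earp \cite{S} studied these, and showed that a topological obstruction destroys them under a generic deformation of the flat structure.
\item Pull-backs of Hermitian Yang--Mills connections on a complex three-torus. Wang \cite{Wa} showed that, on a product with a circle, a pulled back bundle carries essentially no other instantons.
\item Sums and tensor products of the above, and their direct images under finite coverings.
\end{itemize}
Each building block here has curvature annihilated by a constant vector field, so the construction takes place in a lower dimension. The situation in dimension eight is similar. Ramadas \cite{R} proposed constructing $Spin(7)$-instantons with prescribed Chern class on tori as an approach to the Hodge conjecture (see also \cite{M}), and Whitehead \cite{Wh} has found obstructions to a Nahm transform for them.

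We show that on seven-tori the condition given by Chern--Weil theory is generically the only one, once the class is considered up to a positive multiple.

\section{Instantons and their Chern classes}

Let $V=\R^7$, with its Euclidean metric and the forms
$$\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\qquad \psi=*\varphi .$$
We identify 7-forms with numbers. The space
$$\g=\{\alpha\in\Lambda^2V^*\ |\ \alpha\wedge\psi=0\}$$
is the Lie algebra of $G_2$, and $\alpha^2\wedge\varphi=-|\alpha|^2$ for $\alpha\in\g$. Our reference for the linear algebra of $G_2$ is \cite{Br}.

A {\em flat $G_2$-torus} is a quotient $T=V/\Lambda$ by an arbitrary lattice. We identify $H^4(T,\R)$ with $\Lambda^4V^*$ by averaging. A unitary connection $A$ over $T$ is an {\em instanton} if $F_A\wedge\psi=0$.

A 4-form is {\em stable} if its $GL(V)$-orbit is open \cite{H}. Stable forms make up the complement of a hypersurface, and $\psi$ is one of them. Hence every constant form $\psi'$ near $\psi$ also defines a flat $G_2$-structure. We call the solutions of $F_A\wedge\psi'=0$ {\em $\psi'$-instantons}.

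For a 4-form $c$ put
$$W_c=\{\zeta\in\Lambda^4V^*\ |\ c\wedge\iota_v\zeta=0\ \ \forall v\in V\}.$$
Since $c\wedge\zeta=0$ for reasons of degree, contraction with $v$ shows that
\begin{equation}\label{sym}
c\in W_c,\qquad\qquad \zeta\in W_c\iff c\in W_\zeta .
\end{equation}
The space $W_\psi=\Lambda^4_1\oplus\Lambda^4_{27}$ has dimension 28. Let $C$ be the convex cone generated by the forms $-\alpha^2$ with $\alpha\in\g$.

\begin{prop}\label{nec}
The cone $C$ is closed and spans $W_\psi$. If an $SU(n)$-bundle $E\to T$ carries an instanton, then $c_2(E)\in C$, and $c_2(E)=0$ only if the instanton is flat.
\end{prop}

\pf Contracting $\alpha^2\wedge\psi=0$ with $v$ gives $\alpha^2\wedge\iota_v\psi=0$ for $\alpha\in\g$. So $C$ spans a $G_2$-submodule of $W_\psi$. The square of $e^{23}-e^{45}\in\g$ has non-zero components in both summands, so the span is $W_\psi$. The slice $c\wedge\varphi=1$ of $C$ is the convex hull of a compact set, so $C$ is closed. Finally, if $\alpha_a\in\g$ are the components of $F_A$ at a point in an orthonormal basis of $\mathfrak{su}(n)$, then $\tr(F_A\wedge F_A)=-\sum_a\alpha_a^2$. Now average over $T$. \pfend

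For a very general lattice $W_\psi$ contains no rational class other than zero, and all instantons are flat. This is the obstruction that appears in \cite{S}.

\paragraph{Full instantons.}
We call an $SU(n)$-instanton {\em full} if its holonomy algebra is $\mathfrak{su}(n)$ and the components of its curvature span $\g$ at every point. This property survives pull-back by finite coverings. No example in the list above is full: if its holonomy algebra is simple, its curvature is the image of that of a single building block, and is annihilated by a vector.

\section{Statement of the main results}

\begin{mthm}\label{main}
There is an open dense subcone $U\subset C$ with the following property. Let $\Lambda\subset V$ be any lattice, and let $c\in U$ be rational with respect to $\Lambda$. Then, for some $n$, there is an $SU(n)$-bundle $E\to V/\Lambda$ which carries a full instanton and for which $c_2(E)$ is a positive multiple of $c$.
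\end{mthm}

For the square lattice $\Z^7$, rational classes are dense in $C$. So the square torus carries full instantons, and the rays of their Chern classes are dense in the cone allowed by proposition \ref{nec}. At the other extreme, we have:

\begin{mthm}\label{second}
There are flat $G_2$-tori which carry full instantons, and on which the second Chern class of every non-flat instanton is a multiple of one stable form. On such a torus, and on its finite covers, no non-flat instanton has curvature annihilated by a non-zero constant vector field.
\end{mthm}

We do not decide what happens on the nowhere dense set $C\setminus U$, and we have no useful bound on the rank or on the multiple.

\paragraph{The method.}
We start with a sum of projectively flat bundles $E_i$, whose curvatures $\alpha_i$ lie in $\g$, and deform $\psi$. The error $\alpha_i\wedge\psi'$ is a 6-form, which we regard as a force acting at a vertex $i$. A zero mode of the Dirac operator on $\Hom(E_j,E_i)$ acts as a strut between $i$ and $j$, pushing in the direction $(\alpha_i-\alpha_j)^3$. We show that suitable struts can balance any force which passes the topological test, and that all other zero modes can be removed by flat twists.

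Perturbing constant curvature by changing the shape of the torus is an idea used in dimension four by Garc\'\i a P\'erez, Gonz\'alez-Arroyo \& Pena \cite{GGP}. The duality between positive stresses and one-sided motions comes from the theory of tensegrity frameworks \cite{RW}. The dependence of Dirac kernels on a flat twist is familiar from the Nahm transform \cite{BvB}, \cite{J}.

\chapter{Algebraic and analytical background}

\section{The cubic map on $\g$}

The group $G_2$ is transitive on the unit sphere of $V$, with stabiliser $SU(3)$. Thus for a unit vector $\nu$ the map $\iota_\nu:\g\to\nu^\perp$ is onto, and its kernel $\g_\nu$ is a copy of $\mathfrak{su}(3)$.

Every $\alpha\in\g$ lies in some $\g_\nu$, because $\dim V$ is odd. In suitable unitary coordinates on $\nu^\perp$ it reads $\sum_{k=1}^3\lambda_k\,dx_k\wedge dy_k$, with $\sum\lambda_k=0$. Permuting the $\lambda_k$ cyclically, we obtain $\alpha',\alpha''\in\g$, of the same norm as $\alpha$, such that
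\begin{equation}\label{tri}
\alpha+\alpha'+\alpha''=0,\qquad \alpha^3=\alpha'^3=\alpha''^3 .
\end{equation}
The same normal form shows that, for each non-zero $\xi\in V^*$, the polynomial $\alpha\mapsto\xi\wedge\alpha^3$ is not identically zero on $\g$. Hence the cubes of the elements of any non-empty open subset of $\g$ span $\Lambda^6V^*$.

A map from a subset of $\g$ to $V^*$ is called {\em trivial} if it has the form $\alpha\mapsto\xi+\iota_v\alpha$, with $\xi\in V^*$ and $v\in V$. Since $\iota_v\alpha\wedge\alpha^3=\frac14\iota_v\alpha^4=0$, trivial maps satisfy
\begin{equation}\label{flex}
(\theta(\alpha)-\theta(\beta))\wedge(\alpha-\beta)^3=0 .
\end{equation}

\begin{lem}\label{korn}
A smooth map $\theta$ from an open ball in $\g$ to $V^*$ which satisfies (\ref{flex}) for all $\alpha,\beta$ is trivial.
\end{lem}

\pf At each point, the derivative $M$ of $\theta$ satisfies $M(\alpha)\wedge\alpha^3=0$ for all $\alpha\in\g$. Regarded as a functional on $\g\otimes V$, it therefore vanishes on the submodule $Z$ spanned by the tensors $\alpha\otimes\nu$ with $\alpha\in\g_\nu$.

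The module $\g\otimes V$ is a sum of irreducibles of dimensions 64, 27 and 7. The first is the Cartan product, and a non-zero decomposable tensor always has a non-zero component there, by the Borel--Weil theorem. The second is detected by sending $\alpha\otimes\nu$ to the trace-free symmetric part of the endomorphism $\alpha\circ(\nu\times\cdot)$. For $0\neq\alpha\in\g_\nu$ this endomorphism is symmetric, non-zero and kills $\nu$. So $Z$ has codimension at most 7, and $M=\iota_v$ for a unique $v\in V$.

This $v$ depends smoothly on the point. Let $u:\g\to V$ be its derivative at some point. Symmetry of the second derivative of $\theta$ gives
\begin{equation}\label{hess}
\iota_{u(\beta)}\alpha=\iota_{u(\alpha)}\beta .
\end{equation}
If $\alpha\in\g_\nu$, evaluating on $\nu$ shows that $\beta(u(\alpha),\nu)=0$ for all $\beta\in\g$, so that $u(\alpha)\in\R\nu$. Hence $\iota_{u(\alpha)}\alpha=0$ for all $\alpha$. Polarising and comparing with (\ref{hess}), we get $\iota_{u(\beta)}\alpha=0$ for all $\alpha,\beta$. So $u=0$ and $v$ is constant. \pfend

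\section{Zero modes of the Dirac operator}\label{diracsec}

Let $\ee\to T$ be a Hermitian bundle with an instanton, and write $d$ for its covariant exterior derivative. Put $Pa=*(da\wedge\psi)$ for $a\in\Omega^1(\ee)$. On $\Omega^1(\ee)\oplus\Omega^0(\ee)$ consider
$$D(a,\sigma)=(Pa+d\sigma,\ d^*a).$$
In any oriented orthonormal basis, $D=\sum_k\gamma_k\nabla_k$, where $\gamma_k=\gamma(e^k)$ and
$$\gamma(\theta)(a,\sigma)=\big(*(\theta\wedge a\wedge\psi)+\sigma\theta,\ -\langle\theta,a\rangle\big).$$
The maps $\gamma(\theta)$ are skew-adjoint and make $V^*\oplus\R$ an irreducible Clifford module. So $D$ is the coupled Dirac operator, and
$$\gamma_1\cdots\gamma_7=\epsilon$$
for a universal sign $\epsilon=\pm1$, whose value we shall not need.

The instanton equation gives $d^*P=0$. It follows that $\ker D$ is the sum of the parallel sections and of
$$H(\ee)=\{a\ |\ Pa=0,\ d^*a=0\}.$$
By elliptic theory, $P$ is an isomorphism from $L^2_k$ to $L^2_{k-1}$ on the coclosed forms orthogonal to $H(\ee)$. If $\ee$ is flat, then $D^2=\nabla^*\nabla$ and $H(\ee)$ consists of the parallel 1-forms.

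Now let the curvature of $\ee$ be $-2\pi\ii\,\alpha\cdot{\rm id}$, with $\alpha\in\g$ constant and $\alpha^3\neq0$. The kernel of $\alpha$ is spanned by the unit vector $\nu$ defined by $\theta(\nu)=\theta\wedge\alpha^3/|\alpha^3|$. Since $\alpha$ is rational, the orbits of $\nu$ in $T$ are circles. Let $h(\ee)$ be the holonomy around them. It is a parallel automorphism of $\ee$, because $\iota_\nu\alpha=0$.

\begin{lem}\label{modes}
We have $H(\ee)\neq0$ if and only if $1$ is an eigenvalue of $h(\ee)$. Moreover, for $z\in H(\ee)$ and $\theta\in V^*$,
$$\big\langle *(\ii\theta\wedge z\wedge\psi),z\big\rangle_{L^2}=\epsilon\,\frac{\theta\wedge\alpha^3}{|\alpha^3|}\,\|z\|^2 .$$
\end{lem}

\pf There are no parallel sections, so $H(\ee)=\ker D$. Choose an oriented orthonormal basis with $e_7=\nu$ and $\alpha=\sum_{k=1}^3\lambda_ke^{2k-1}\wedge e^{2k}$, where all $\lambda_k>0$. Write
$$D=D_1+D_2+D_3+\gamma_7\nabla_7,\qquad D_k=\gamma_{2k-1}\nabla_{2k-1}+\gamma_{2k}\nabla_{2k}.$$
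The four summands are self-adjoint and anticommute, so $\ker D$ is their common kernel. In particular its elements are parallel along $\nu$, and they vanish unless $1$ is an eigenvalue of $h(\ee)$. If it is one, the eigenbundle descends with its connection to the six-torus $T/\R\nu$. There the Dirac operator has index a non-zero multiple of $\int\alpha^3$, so $\ker D\neq0$.

The involution $s_k=\ii\gamma_{2k-1}\gamma_{2k}$ anticommutes with $D_k$, and
$$D_k^2=-\nabla_{2k-1}^2-\nabla_{2k}^2-2\pi\lambda_ks_k .$$
Therefore $s_kz=z$ for $z\in\ker D$ and $k=1,2,3$. This gives $\gamma_1\cdots\gamma_6z=\ii z$, and so $\ii\gamma_7z=\epsilon z$. Each of $\gamma_1,\dots,\gamma_6$ anticommutes with one of the $s_k$, and so takes $z$ to an orthogonal spinor. The formula follows. \pfend

\chapter{Frameworks in $\g$}

A {\em configuration} is a family $\alpha=(\alpha_1,\dots,\alpha_N)$ in $\g$ whose differences $\alpha_{ij}=\alpha_i-\alpha_j$ span $\g$. A {\em motion} is an element $\theta\in(V^*)^N$. The trivial motions $\theta_i=\xi+\iota_v\alpha_i$ form a subspace $K$ of dimension 14. Each unordered pair $e=\{i,j\}$ defines a functional
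$$m_e(\theta)=(\theta_i-\theta_j)\wedge\alpha_{ij}^3 .$$
It lies in the annihilator $K^\perp$, which has dimension $7N-14$.

\section{Positive spanning}

\begin{prop}\label{span}
Every finite subset of the closed unit ball $B\subset\g$ is contained in a finite set $S\subset B$ with the following property. Form a configuration from two copies of $S$. Then the functionals $m_e$, with $e$ joining one copy to the other, generate $K^\perp$ as a convex cone. The same holds for all nearby configurations and their positive multiples.
\end{prop}

\pf Call a pair of maps $\theta,\theta':S\to V^*$ {\em monotone} if
$$(\theta(\alpha)-\theta'(\beta))\wedge(\alpha-\beta)^3\geq0\qquad\forall\alpha,\beta\in S .$$
This condition is symmetric in $\theta$ and $\theta'$. Call the pair {\em trivial} if $\theta=\theta'$ is a trivial map. By Farkas' lemma, we must find $S$ on which all monotone pairs are trivial. The last assertion then follows, since $K^\perp$ varies continuously and positive spanning is an open condition.

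\smallskip
{\em Step 1: a bound.} Let $\alpha\in B$ and $0\neq\xi\in V^*$. The set $\{\delta\in\g\ |\ \xi\wedge\delta^3<0\}$ is a non-empty open cone. By (\ref{tri}) it contains three vectors with sum zero, so it lies in no half-space. If $\alpha\neq0$, it therefore contains some $\delta$ with $\langle\delta,\alpha\rangle>0$. In all cases, we can find $\beta=\alpha-s\delta$ in the interior of $B$ with
\begin{equation}\label{neg}
\xi\wedge(\alpha-\beta)^3<0 .
\end{equation}
By compactness there are a finite set $S_0\subset B$ and $\kappa>0$ such that, for all $\alpha$ and $\xi$, some $\beta\in S_0$ makes this quantity at most $-\kappa|\xi|$. Enlarge $S_0$ so that it contains the given points and spans $\g$ affinely. Taking $\xi=\theta(\alpha)$, and then $\xi=\theta'(\alpha)$, we see that every monotone pair on a set $S\supset S_0$ satisfies
\begin{equation}\label{bound}
\sup_S\,(|\theta|+|\theta'|)\leq M\max_{S_0}\,(|\theta|+|\theta'|),
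\end{equation}
with $M$ independent of $S$.

\smallskip
{\em Step 2: passing to the whole ball.} Suppose that every finite $S\supset S_0$ carries a non-trivial monotone pair. Subtract a trivial pair, so that the restriction to $S_0$ is orthogonal to all trivial pairs. This restriction is non-zero by (\ref{bound}), and we scale it to have norm one. By (\ref{bound}) and Tychonoff's theorem, there is then a monotone pair on all of $B$ with the same normalisation. We obtain a contradiction by showing that it is trivial.

\smallskip
{\em Step 3: equality.} Let $\Delta$ be a small open ball around an interior point of $B$, and let $\beta_0,\beta_1\in\Delta$. Put $\delta=\beta_1-\beta_0$. By (\ref{tri}) there is $\beta_2\in B$ with $(\beta_k-\beta_{k-1})^3=\delta^3$ for all $k\in\Z/3$. The six numbers
$$(\theta(\beta_k)-\theta'(\beta_{k-1}))\wedge\delta^3,\qquad(\theta'(\beta_k)-\theta(\beta_{k-1}))\wedge\delta^3$$
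are non-negative and have sum zero. Hence
\begin{equation}\label{equal}
(\theta(\alpha)-\theta'(\beta))\wedge(\alpha-\beta)^3=0\qquad\forall\alpha,\beta\in\Delta .
\end{equation}
Given $\alpha\in\Delta$, choose seven points $\beta\in\Delta$ for which the forms $(\alpha-\beta)^3$ are independent. Then (\ref{equal}) expresses $\theta$ near $\alpha$ as a smooth function. Likewise $\theta'$ is smooth. Letting $\beta$ tend to $\alpha$ along all directions gives $\theta=\theta'$ on $\Delta$.

By lemma \ref{korn} the pair is trivial on each $\Delta$, and hence on the interior of $B$. After subtracting this trivial pair, (\ref{neg}) shows that it vanishes on the boundary too. \pfend

\section{Choosing a graph}

Given weights $w_1,\dots,w_N$ with sum $n$, put $\bar\alpha=\frac1n\sum w_i\alpha_i$ and
$$\eta=\sum_{i<j}w_iw_j\,\alpha_{ij}^2=n\sum_iw_i(\alpha_i-\bar\alpha)^2 .$$
A 4-form $\zeta$ defines a {\em load}, namely the functional
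$$\ell_\zeta(\theta)=\sum_{i<j}w_iw_j\,(\theta_i-\theta_j)\wedge\alpha_{ij}\wedge\zeta
=n\sum_iw_i\,\theta_i\wedge(\alpha_i-\bar\alpha)\wedge\zeta .$$
On a trivial motion it takes the value $\frac12\iota_v\eta\wedge\zeta$. So $\ell_\zeta\in K^\perp$ exactly when $\zeta\in W_\eta$. By (\ref{sym}) this holds for $\zeta=\eta$.

Write $\omega=e^{23}-e^{45}\in\g$.

\begin{prop}\label{graph}
Let $c_*\in C$ be stable. There are a configuration $\alpha$, weights $w_i=q_i^2$ with $q_1=1$ and $q_2,\dots,q_N$ prime, and a connected bipartite graph $\Gamma$ on $\{1,\dots,N\}$, such that:
\begin{enumerate}
\item each $\alpha_i-\omega/q_i$ has integer coefficients;
\item the forms $\alpha_{ij}^3$, $i<j$, are non-zero and pairwise non-proportional;
\item $-\eta$ is stable, and its ray is as close as we wish to that of $c_*$;
\item the $m_e$, $e\in\Gamma$, are a basis of $K^\perp$, and $\epsilon\,\ell_\eta=\sum_{e\in\Gamma}r_em_e$ with all $r_e>0$.
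\end{enumerate}
\end{prop}

\pf After scaling, $c_*=-\sum_k\beta_k^2$, where the $\pm\beta_k$ are distinct points of $B$. Apply proposition \ref{span} to these points. We obtain a configuration and an open cone $\Omega$ around it, on which positive spanning holds. By an {\em edge} we mean a pair joining the two copies of $S$.

Give weight 1 to the points $\pm\beta_k$ in one copy and weight 0 to all other vertices, and let vertex 1 be one of the latter. Then $-\eta$ is a positive multiple of $c_*$. After shrinking $\Omega$, condition (3) holds for all $\alpha\in\Omega$ and all weights in an open cone around this weight vector.

Let $G$ be a set of fewer than $7N-14$ edges whose functionals are independent at some $\alpha\in\Omega$. There is a non-trivial motion $\theta$ of $\alpha$ on which they all vanish. By proposition \ref{span}, $m_{\{i,j\}}(\theta)\neq0$ for some $i,j$. This number is the coefficient of $w_i^2w_j^2$ in the polynomial $\ell_\eta(\theta)$. So, for general weights, $\ell_\eta$ is independent of the $m_e$ with $e\in G$. Some maximal minor of the matrix formed by these functionals and $\ell_\eta$ is therefore a non-zero polynomial in $(\alpha,w)$, homogeneous in $w$.

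Let $\Pi(\alpha,w)$ be the product of these minors over all such $G$, multiplied by a non-zero polynomial in $\alpha$ whose non-vanishing implies (2). For fixed $s>1$, the number of primes in $[x,sx]$ tends to infinity with $x$. So the primes for which $w=(1,q_2^2,\dots,q_N^2)$ lies in our cone of weights form a Zariski dense set of tuples, and we can choose them with $\Pi(\cdot,w)\not\equiv0$. The configurations satisfying (1) form a translate of a lattice in $\g^N$, which meets the open cone $\Omega$ in a Zariski dense set. Choose $\alpha$ in this set with $\Pi(\alpha,w)\neq0$.

By proposition \ref{span} and Carath\'eodory's theorem, $\epsilon\,\ell_\eta$ is a combination of independent edge functionals with positive coefficients. Let $\Gamma$ consist of these edges. Since $\Pi\neq0$, there are $7N-14$ of them, which gives (4).

Finally, a motion which is constant on each component of $\Gamma$ is trivial by (4), so every $m_{\{i,j\}}$ vanishes on it. As all $\alpha_{ij}^3$ are non-zero, there can be only one component. \pfend

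\chapter{Constructing the instantons}

Throughout this chapter, we fix data as in proposition \ref{graph}.

\section{A bundle with prescribed zero modes}

\begin{lem}\label{bundle}
There are a sublattice $\Lambda'\subset\Z^7$ of finite index and Hermitian bundles $E_i\to V/\Lambda'$, of rank $w_i$ and curvature $-2\pi\ii\,\alpha_i\cdot{\rm id}$, such that:
\begin{enumerate}
\item the flat bundle $\End E_i$ has only the scalars as parallel sections;
\item for $i\neq j$, the space $H(\Hom(E_j,E_i))$ is non-zero if and only if $\{i,j\}\in\Gamma$.
\end{enumerate}
\end{lem}

\pf On $\R^2/\Z^2$ the clock and shift matrices define a bundle of rank $q$ and curvature $-2\pi\ii\,dx\wedge dy/q$ \cite{tH}. Its endomorphism bundle is the sum of the $q^2$ flat line bundles of order dividing $q$. Pull it back to $V/\Z^7$ by $(x_2,x_3)$, and tensor it with the pull-back of its dual by $(x_4,x_5)$. Take $q=q_i$, and tensor further with a line bundle of curvature $-2\pi\ii(\alpha_i-\omega/q_i)$. This gives $E_i$ over $V/\Z^7$, satisfying (1).

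For each pair $e=\{i,j\}$, let $\nu_e\in\Z^7$ be a primitive vector in $\ker\alpha_{ij}$, and let $h_e$ be the holonomy of $\Hom(E_j,E_i)$ along it. Adding constant forms $2\pi\ii\theta_i$ to the connections multiplies $h_e$ by $\exp(-2\pi\ii(\theta_i-\theta_j)(\nu_e))$. The exponents are non-zero multiples of the $m_e(\theta)$, which are independent for $e\in\Gamma$. So we can arrange that $1$ is an eigenvalue of $h_e$ for every $e\in\Gamma$.

For the pairs $f\notin\Gamma$ choose distinct primes $p_f>n^2$, so large that $\nu_f$ and $\nu_e$ are independent modulo $p_f$ for every pair $e\neq f$. Put
$$\Lambda'=\bigcap_{f\notin\Gamma}\,(\Z\nu_f+p_f\Z^7),$$
and pull all the bundles back to $V/\Lambda'$. The index is prime to the $q_i$, so (1) still holds. For any pair $e$, the group $\Lambda'\cap\R\nu_e$ is generated by $P_e\nu_e$, where $P_e$ is the product of the $p_f$ with $f\neq e$. The new holonomy is $h_e^{P_e}$, which still has the eigenvalue 1 when $e\in\Gamma$.

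For each $f=\{i,j\}\notin\Gamma$, choose an integral form $\xi$ with $\xi(\nu_f)=1$, and add $2\pi\ii k\xi/p_f$ to the connection on $E_i$, where $k\in\Z$. This leaves the holonomy of every pair $e\neq f$ unchanged, because $p_f$ divides $P_e$. It multiplies the holonomy of $f$ by a $p_f$-th root of unity, which is arbitrary. That holonomy has fewer than $p_f$ eigenvalues, so for some $k$ none of them equals 1. Now (2) follows from lemma \ref{modes}. \pfend

Let $E=\bigoplus E_i$, a bundle of rank $n$ with connection $A_0$. Let $\mathfrak{su}(E)$ be its bundle of trace-free skew-Hermitian endomorphisms, with the inner product $-\tr$. For $a\in\Omega^1(\mathfrak{su}(E))$ we write $d_a$ for the covariant derivative of $A_0+a$, and
$$F_a=F_0+d_0a+a\wedge a,\qquad F_0=-2\pi\ii\,\diag(\alpha_i-\bar\alpha),$$
for the trace-free part of its curvature. By lemma \ref{bundle}, the space $H=H(\mathfrak{su}(E))$ consists of the forms
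\begin{equation}\label{harm}
b=\ii\,\diag(\theta_i)+\sum_{e\in\Gamma}(z_e-z_e^*).
\end{equation}
Here $\theta$ is a motion with $\sum w_i\theta_i=0$, and $z_e\in H_e=H(\Hom(E_j,E_i))$ for $e=\{i,j\}$, $i<j$. The trivial motions correspond to the forms $\iota_vF_0$. Let $H'$ be their orthogonal complement in $H$. The functions $m_e(\theta)$ and $z_e$, for $e\in\Gamma$, are then linear coordinates on $H'$.

\section{Solving the equation}

\begin{prop}\label{solve}
There are a neighbourhood $\mathcal N$ of $\eta$ in $W_\eta$ and $t_0>0$ with the following property. For $\zeta\in\mathcal N$ and $0<t<t_0$ there is a smooth $a\in\Omega^1(\mathfrak{su}(E))$ with
$$F_a\wedge(\psi+t^2\zeta)=0 .$$
It has the form $a=tb+O(t^2)$ in $C^1$, where $b\in H'$ is bounded and the norms of all its components $z_e$ are bounded away from zero.
\end{prop}

\pf For $\tau\in W_\eta$ consider the Chern--Simons functional
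$$CS_\tau(a)=-\int\tr\Big(a\wedge F_0+\tfrac12a\wedge d_0a+\tfrac13a\wedge a\wedge a\Big)\wedge(\psi+\tau).$$
Its $L^2$ gradient is $G=*(F_a\wedge(\psi+\tau))$. We work in $L^2_5\subset C^1$. Let $Y$ be the space of $d_0$-coclosed forms orthogonal to $H$. We first find a critical point of $CS_\tau$ on $H'\oplus Y$, and then show that $G$ vanishes there.

\smallskip
{\em Step 1: reduction to $H'$.} The operator $P$ is invertible on $Y$, by section \ref{diracsec}. By the implicit function theorem, for small $b\in H'$ and small $\tau$ there is a unique small $y(b,\tau)\in Y$ such that the $Y$-component of $G$ vanishes at $b+y$. It depends smoothly on $(b,\tau)$. Since $*(F_0\wedge\tau)\in H$, we have $y(0,\tau)=0$, and so $y=O(|b|^2+|b||\tau|)$. Critical points of $b\mapsto CS_\tau(b+y(b,\tau))$ give critical points of $CS_\tau$ on $H'\oplus Y$.

Now rescale, and put
$$S_t(b)=t^{-3}\,CS_{t^2\zeta}\big(tb+y(tb,t^2\zeta)\big).$$
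Because $F_0\wedge\psi=0$, $Pb=0$ and $y=O(t^2)$, this function extends smoothly to $t=0$, with
$$S_0(b)=-\int\tr(b\wedge F_0)\wedge\zeta-\frac13\int\tr(b\wedge b\wedge b)\wedge\psi .$$

\smallskip
{\em Step 2: the limit.} Write $b$ as in (\ref{harm}). The first term of $S_0$ equals $-\kappa\,\ell_\zeta(\theta)$, where $\kappa=2\pi\,{\rm vol}(V/\Lambda')/n$. In the second term, the diagonal part of $b$ has square zero. Products of three off-diagonal entries have no trace, because $\Gamma$ contains no triangle. What remains is
$$\sum_{e=\{i,j\}\in\Gamma}\int\ii(\theta_i-\theta_j)\wedge\tr(z_e\wedge z_e^*)\wedge\psi
=\epsilon\sum_{e=\{i,j\}\in\Gamma}m_e(\theta)\,\frac{\|z_e\|^2}{|\alpha_{ij}^3|},$$
by lemma \ref{modes}.

By proposition \ref{graph}, $\epsilon\,\ell_\zeta=\sum r_e(\zeta)m_e$, where all $r_e(\zeta)>0$ for $\zeta$ in a compact neighbourhood of $\eta$ in $W_\eta$. Let $\mathcal N$ be its interior. Then
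$$S_0=\epsilon\sum_{e\in\Gamma}m_e\rho_e,\qquad\rho_e=\frac{\|z_e\|^2}{|\alpha_{ij}^3|}-\kappa\,r_e(\zeta).$$
So $\{m=\rho=0\}$ is a non-degenerate critical manifold of $S_0$. It is a product of spheres, and it is non-empty because every $H_e$ is non-zero.

A compact critical manifold of this kind yields a critical point of every nearby function \cite{We}. Indeed, use the coordinates $m_e$, $\rho_e$ and $u_e=z_e/\|z_e\|$ around it. For small $t$, uniformly in $u$ and $\zeta$, the equations $\partial_mS_t=\partial_\rho S_t=0$ determine $(m,\rho)=O(t)$ as a smooth function of $u$. Substitute this into $S_t$ and take a maximum over $u$. This is a critical point $b$ of $S_t$. We put $a=tb+y(tb,t^2\zeta)$ and $\psi'=\psi+t^2\zeta$.

\smallskip
{\em Step 3: the remaining equations.} At $a$, the gradient is orthogonal to $H'\oplus Y$. Hence
$$G=d_0\sigma+\iota_vF_0$$
for some $v\in V$ and some $\sigma$ orthogonal to $\ker d_0$. The two summands are orthogonal, so $\|\sigma\|+|v|\leq M\|G\|$ for a fixed constant $M$. We remove the second summand by a characteristic class, in the spirit of Bloch's semi-regularity \cite{B}.

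The Bianchi identity gives $\langle G,d_a\sigma\rangle=0$. Moreover
$$\langle G,\iota_vF_a\rangle=-\frac12\int\iota_v\tr(F_a\wedge F_a)\wedge\psi'
=\frac12\int\tr(F_a\wedge F_a)\wedge\iota_v\psi' .$$
By Chern--Weil theory, $\tr(F_a\wedge F_a)$ is cohomologous to $\tr(F_0\wedge F_0)=-4\pi^2\eta/n$. Both $\zeta$ and $\psi$ lie in $W_\eta$, the latter by proposition \ref{nec} and (\ref{sym}). So the integral vanishes. Therefore
$$\|G\|^2=-\big\langle G,\ [a,\sigma]+\iota_v(F_a-F_0)\big\rangle=O(t)\,\|G\|^2,$$
and $G=0$ for small $t$. Together with $d_0^*a=0$, this is an overdetermined elliptic system, so $a$ is smooth. \pfend

\section{The holonomy}

\begin{prop}\label{hol}
For small $t$, the connection $A=A_0+a$ of proposition \ref{solve} has projective holonomy algebra $\mathfrak{su}(n)$.
\end{prop}

\pf We first show that $A$ is irreducible. Otherwise there is a trace-free Hermitian endomorphism $s$ with $\|s\|=1$ and
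\begin{equation}\label{par}
d_0s+[a,s]=0 .
\end{equation}
Its projection to $\ker d_0$ has the form $s_0=\diag(\mu_i)$, and $\|s-s_0\|=O(t)$ by (\ref{par}). The form $[b,s_0]$ is coclosed. Pairing it with (\ref{par}), we get
$$2\sum_{e=\{i,j\}\in\Gamma}(\mu_i-\mu_j)^2\|z_e\|^2=\|[b,s_0]\|^2=O(t).$$
Since $\Gamma$ is connected and $s_0$ is trace-free, $s_0$ tends to zero with $t$. This contradicts $\|s\|=1$.

Fix a point $x$, and let $\h\subset\mathfrak{sl}(E_x)$ be the complexified projective holonomy algebra. By (2) of proposition \ref{graph}, $\alpha_{1j}\neq\alpha_{kl}$ whenever $j,k\neq1$. Choose a bivector on which all these inequalities persist, and let $X\in\h$ be the value of $F_a$ on it at $x$. Recall that $E_1$ is a line bundle and that $F_a$ is close to $F_0$. So $X$ has a simple eigenvalue whose eigenline $L$ is close to $(E_1)_x$. Furthermore, ${\rm ad}X$ has pairwise disjoint spectra on
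$$\Hom(L,L^\perp),\qquad\End L\oplus\End L^\perp,\qquad\Hom(L^\perp,L).$$
Hence $\h=\h_-\oplus\h_0\oplus\h_+$ accordingly, and the $\h$-module generated by $L$ is $Q=L\oplus\h_-L$.

Let $g$ be the holonomy of $A$ along one of seven fixed loops generating the fundamental group. It is close to the holonomy of $A_0$, so $gL$ is not orthogonal to $L$. The subspace $gQ$ is an $\h$-module, so it is preserved by the spectral projection of $X$ onto $L$. Thus $gQ\supset L$, and $gQ=Q$.

So $Q$ is invariant under the whole holonomy group, and $Q=E_x$ by irreducibility. This means that $\h_-=\Hom(L,L^\perp)$. Taking adjoints, $\h_+=\Hom(L^\perp,L)$. These two spaces generate $\mathfrak{sl}(E_x)$. \pfend

Pull everything back to $V/\Lambda_0$, where $\Lambda_0=n\Lambda'$. There the line bundle $\det E$, with its connection, has an $n$-th root. Twisting by the inverse of this root turns $A$ into an $SU(n)$-connection with curvature $F_a$ and second Chern class $-\eta/2n$. The components of $F_0$ span $\g$. So for small $t$ those of $F_a$ span the 14-dimensional space $\{\alpha\ |\ \alpha\wedge\psi'=0\}$ at every point. The forms $\psi'=\psi+t^2\zeta$ fill an open subset of $W_\eta$. Writing $c_0=-\eta$, we have proved:

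\begin{thm}\label{local}
There is a set of stable forms $c_0\in C$, whose rays are dense in $C$, with the following property. For each of them there are a lattice $\Lambda_0$ for which $c_0$ is rational, and an open set $\oo\subset W_{c_0}$ with $\psi$ in its closure, such that for every $\psi'\in\oo$ the torus $V/\Lambda_0$ carries a full $\psi'$-instanton whose second Chern class is a positive multiple of $c_0$.
\end{thm}

The density holds because stable forms are dense in $C$. Indeed, $C$ is a convex cone spanning $W_\psi$, and $W_\psi$ contains the stable form $\psi$.

\chapter{Completing the proofs}

It remains to pass from the lattices of theorem \ref{local} to arbitrary ones. We use three known results.
\begin{itemize}
\item Over $\C$ the stable 4-forms make up one orbit, and the stabiliser in $GL_7$ of the line through such a form is $\mathbb G_m\times G_2$. This is the corresponding statement for trivectors \cite{CH}, since $\Lambda^4V^*\cong\Lambda^3V\otimes\det V^*$.
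\item For a simply connected semisimple group $G$ over $\Q$, the map $H^1(\Q,G)\to H^1(\R,G)$ is injective (\cite{PR}, theorem 6.6).
\item For a connected linear algebraic group $G$ over $\Q$, the group $G(\Q)$ is dense in $G(\R)$ (\cite{PR}, theorem 7.7).
\end{itemize}

\begin{lem}\label{arith}
Let $c$ and $c_0$ be stable forms, rational with respect to lattices $\Lambda$ and $\Lambda_0$ respectively. Among the $g\in GL(V)$ with $g^*c_0\in\R c$, those with $g(\Lambda\otimes\Q)=\Lambda_0\otimes\Q$ are dense.
\end{lem}

\pf The isomorphisms from $\Lambda\otimes\Q$ to $\Lambda_0\otimes\Q$ which pull the line of $c_0$ back to the line of $c$ are the rational points of a variety $\mathcal T$ over $\Q$. We must show that $\mathcal T(\Q)$ is dense in $\mathcal T(\R)$, and may assume that the latter is non-empty. Then $\mathcal T$ is a torsor under $\mathbb G_m\times G$, where $G$ is a $\Q$-form of the simply connected group $G_2$. By Hilbert's theorem 90 and the second result above, $\mathcal T$ has a rational point. The third result gives the density. \pfend

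\paragraph{Proof of main theorem \ref{main}.}
For $(c_0,\Lambda_0,\oo)$ as in theorem \ref{local}, let $U_0$ be the set of those $c\in W_\psi$ for which some $g\in GL(V)$ satisfies
\begin{equation}\label{move}
g^*c_0\in\R_{>0}\,c,\qquad(g^{-1})^*\psi\in\oo .
\end{equation}
For $c\in W_\psi$, the first condition already implies $(g^{-1})^*\psi\in W_{c_0}$, by (\ref{sym}). So the second condition is preserved by any small change of $c\in W_\psi$ and $g$ which preserves the first.

Since $c_0$ is stable, the map $g\mapsto g^*c_0$ is open. Hence $U_0$ is an open cone in $W_\psi$. Pulling the instanton back to $V/g^{-1}\Lambda_0$ and applying proposition \ref{nec}, we see that $U_0\subset C$. As $\psi'\in\oo$ tends to $\psi$, we can write $g^*\psi'=\psi$ with $g$ tending to the identity. Then $g^*c_0\in U_0$, so $c_0$ lies in the closure of $U_0$. The union $U$ of all the sets $U_0$ is therefore open and dense in $C$.

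Now let $c\in U_0$ be rational with respect to $\Lambda$. By lemma \ref{arith} we can choose $g$ in (\ref{move}) so that $kg(\Lambda)\subset\Lambda_0$ for some positive integer $k$. Then $kg$ defines a finite covering $V/\Lambda\to V/\Lambda_0$. It pulls the form $\psi'=(g^{-1})^*\psi$ back to $k^4\psi$, and it pulls $c_0$ back to a positive multiple of $c$. The pull-back of the full $\psi'$-instanton of theorem \ref{local} is the instanton we want. \pfend

\paragraph{Proof of main theorem \ref{second}.}
Fix $(c_0,\Lambda_0,\oo)$ as above. We claim that $W_{c_0}\subset W_c$ only if $c$ is a multiple of $c_0$. This can be checked over $\C$, with $\psi$ in place of $c_0$. The inclusion says that every $\iota_vc$ has the form $\iota_u\psi$. By (\ref{sym}), the forms $c$ with this property make up a $G_2$-submodule of $W_\psi$ containing $\psi$. It does not contain $e^{2345}\in W_\psi$, so it is the line through $\psi$.

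We may therefore choose $\psi'\in\oo$ outside the countably many proper subspaces $W_{c_0}\cap W_c$, where $c$ is rational and not a multiple of $c_0$. The torus $V/\Lambda_0$ carries a full $\psi'$-instanton. By proposition \ref{nec}, the second Chern class $c$ of any non-flat $\psi'$-instanton, on this torus or on a finite cover, is non-zero and satisfies $\psi'\in W_c$. (For a unitary bundle, apply this to its sum with its dual.) So $c$ is a multiple of $c_0$. If the curvature were annihilated by a constant vector $v\neq0$, averaging would give $\iota_vc_0=0$. This is impossible for a stable form. \pfend

\chapter{Further remarks}

\paragraph{The exceptional classes.}
The size of $\oo$ depends on the spectral gap of the Dirac operator on $\mathfrak{su}(E)$, and this gap shrinks as the primes $q_i$ and $p_f$ grow. That is why we reach an open dense subset of $C$ rather than its whole interior. We do not claim that $C\setminus U$ has measure zero. It is natural to ask whether every rational class in the interior of $C$ has a multiple carried by an instanton.

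\paragraph{Dimension eight.}
A full instanton pulls back to a $Spin(7)$-instanton on $T\times S^1$. At each point the components of its curvature have a one-dimensional common kernel, so the curvature is not of type $(1,1)$ for any complex structure. The proof of main theorem \ref{main} does not extend to general classes on eight-tori. There a general constant curvature gives a Dirac operator of non-zero index, whose kernel no flat twist can remove, and lemma \ref{bundle} fails.

\end{document}
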